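# Synchronized Planarity in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink and Rutter solved Synchronized Planarity in O(mΔ) time, where m is the number of edges and Δ is the maximum pipe degree. This is quadratic in the worst case. We give a deterministic O(m log Δ)-time algorithm that also constructs an embedding. Clustered planarity can therefore be tested in O(n + d log Δ) time, where d counts the crossings between edges and cluster boundaries. We also obtain O(n log n)-time algorithms for flat clustered planarity, Connected SEFE, and thickenability of 2-complexes.

## 1. Introduction

Graphs may have parallel edges but have no loops or isolated vertices. A *rotation system* assigns to each vertex v a cyclic order σ_v of its half-edges. It is *planar* if it comes from a crossing-free drawing on the sphere. We write σ⁻¹ for the reverse of σ.

An instance of **Synchronized Planarity** [2] is a graph with m edges and two kinds of constraints.

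- A *pipe* ρ = (u, v, φ) consists of two distinct vertices of the same degree, denoted deg ρ, and a bijection φ between their half-edges. It requires φ(σ_u) = σ_v⁻¹. Each vertex lies in at most one pipe, and is called *matched* if it lies in one.
- Some unmatched vertices q are *Q-vertices*, with a reference rotation ψ_q. They are partitioned into cells. In each cell, either all vertices must have their reference rotation or all must have its reverse.

The remaining vertices are *free*. A *solution* is a planar rotation system that satisfies all constraints. Let Δ ≥ 2 be an upper bound on the pipe degrees.

### Previous results

Fulek and Tóth [7] solved the equivalent Atomic Embeddability problem in O(m⁸) time, which gave the first polynomial-time test for clustered planarity. They built on work of Carmesin [4], who describes a quadratic algorithm for the corresponding problem on 2-complexes. Bläsius, Fink and Rutter [2] introduced Synchronized Planarity and solved it in O(m²) time.

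Fink and Rutter [6] improved this to **O(mΔ)** by maintaining SPQR-trees under node expansion. To my knowledge this is the best previous bound. An O(m log m) bound was known for the special case of recognizing weak embeddings, due to Akitaya, Fulek and Tóth [1].

### New results

**Theorem.** There is a deterministic algorithm that decides Synchronized Planarity, and finds a solution if one exists, in time

$$O\Big(m+\sum_{\rho}\deg\rho\cdot\log\deg\rho\Big)\subseteq O(m\log\Delta).$$

Known reductions then give the following bounds. Section 7 specifies the parameters.

| Problem | Using [6] | This paper |
|---|---|---|
| Synchronized Planarity, Atomic Embeddability | O(mΔ) | O(m log Δ) |
| Clustered planarity | O(n + dΔ) | O(n + d log Δ) |
| Flat clustered planarity, worst case | O(n²) | O(n log n) |
| Connected SEFE | O(nΔ) | O(n log Δ) |
| Partially PQ-constrained planarity | O(mΔ) | O(m log Δ) |
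| Thickenability of a 2-complex of size n | O(nΔ) | O(n log Δ) |

### Method and credit

The algorithm of [2, 6] may spend Θ(Δ) time on an operation that lowers its potential by only a constant. We avoid this in two steps.

First, we keep the instance in a normal form in which every component is a forest plus one apex vertex. A single local operation, the *exchange*, handles cutvertices and non-cutvertices alike and preserves the normal form.

Second, an exchange can be carried out without touching one large bundle of parallel edges. Its cost is then proportional to the difference between the degree of the removed pipe and the largest degree of a new pipe. A potential of order Σ deg ρ log deg ρ pays for this.

Several ingredients come from earlier work. Reading the possible rotations of a vertex off an SPQR-tree follows Bläsius and Rutter [3]. Lemma 4 adapts the bipartite-cut lemma of [2], whose use goes back to [4, 7]. The wheel gadget and Lemma 5 are also used in [2]. Leaving the largest part untouched is the classical "smaller half" idea, which [1] applies to weak embeddings. The normal form, the exchange, and its implementation and analysis are the new contributions. No dynamic SPQR-tree is needed.

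## 2. Preliminaries

### Signs

We encode cells by *sign variables* with values ±1. Each Q-vertex q has a sign variable t(q), possibly shared with other Q-vertices, and must have rotation ψ_q^{t(q)}. An instance may also contain equations t = t′ or t = −t′. A solution then includes sign values satisfying these equations. Initially there is one variable per cell and no equation.

### Blocks

Two blocks *interleave* at a vertex if its rotation has a cyclic subsequence e, f, e′, f′ with e, e′ in one block and f, f′ in the other. The following fact is standard.

**Lemma 1.** A rotation system is planar if and only if its restriction to every block is planar and no two blocks interleave at any vertex.

*Proof.* Restrictions of planar rotation systems are planar. Two interleaving blocks would contain two cycles that cross exactly once, which is impossible on the sphere.

For the converse, assume the graph is connected and use induction on the number of blocks. Let x be a cutvertex. The blocks form a noncrossing partition of the rotation at x, so the edges of some block B form an interval. Separate the graph at x into the part attached through B and the rest. Both parts are planar by induction. The first can be drawn in the appropriate corner of the second. ∎

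### SPQR-trees

The *splice* of two cyclic orders (e, A) and (e′, A′) along e and e′ is (A, A′). Contracting a non-loop edge splices the rotations of its ends, and this preserves both planarity and non-planarity.

Let B be a planar block with at least three edges. Its SPQR-tree is a tree of *skeletons*, which are graphs on subsets of V(B). Each skeleton is a cycle of length at least three, a *bond* (two poles joined by at least three parallel edges), or a *rigid* (a simple 3-connected planar graph).

Every edge of B is a *real* edge of exactly one skeleton. The other skeleton edges are *virtual*. They come in twin pairs with equal endpoints, one pair for each tree edge. Gluing the skeletons along twins and deleting the twins gives B. No two bonds and no two cycles are adjacent.

We use these standard facts [5, 8, 9], together with linear-time planarity testing and embedding [10].

- **(S1)** The SPQR-tree has linear total size and can be computed in linear time.
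- **(S2)** The skeletons containing a vertex x form a subtree, whose edges are the twin pairs incident to x.
- **(S3)** Planar rotation systems of B correspond bijectively to independent choices of a planar rotation system for each skeleton. The rotation at x is the splice of its rotations in the skeletons. A rigid has exactly two choices, which are mirror images. In a bond, one pole has an arbitrary rotation and the other has its reverse.
- **(S4)** The endpoints of a virtual edge either separate B or are joined by parallel edges of B. Parallel edges of B are real edges of a common bond. The poles x, y of a bond with k edges are joined by k edge-disjoint paths in B, no two of which meet the same component of B − {x, y}.

### Cones

A *cone* is a connected graph K with a distinguished vertex u of degree at least 3, its *apex*, such that

- K − u is a forest, and
- every vertex that is not isolated in this forest has degree at least 3 in K.

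We call the vertices of the forest *nodes*, its edges *tree edges*, and the edges at u *legs*. Let ℓ(x) be the number of legs at a node x. Each tree of the forest, together with its legs and u, is a block of K.

**Lemma 2.** Let K be a cone whose apex has degree d.

(a) In each block, any rotations at the nodes extend to exactly one planar rotation system. The apex receives the reverse of the splice of the node rotations.

(b) The sum of max(deg x − 2, 0) over all nodes x is at most d − 2.

(c) For every node x, we have deg x ≤ (d + ℓ(x))/2, and K has at most d − ℓ(x) tree edges.

*Proof.* (a) Contract the tree. Two vertices remain, and the rotation system is planar exactly when their rotations are opposite.

(b) A tree with at most two legs is a single node and contributes 0. A tree with j ≥ 3 legs contributes j − 2.

(c) Root the tree of x at x, and root the other trees arbitrarily. Counting legs as children, every non-root node has at least two children. Each tree edge at x therefore leads to at least two legs, so deg x ≤ ℓ(x) + (d − ℓ(x))/2. Moreover, the subtree of a non-root node has fewer nodes than legs. Hence there are at most d − ℓ(x) non-root nodes, and equally many tree edges. ∎

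## 3. Three operations

Pipes of degree at most 2 are always satisfied. We delete them at the start, making their ends free. All pipes created later have degree at least 3.

### 3.1 Splitting a graph into cones

Let H be a union of components of the current graph. The operation **Split(H)** replaces H by one cone K_x for each matched vertex x of H. The apex of K_x is x itself, which keeps its half-edges and its pipe.

**Step 1: wheels.** Make Q-vertices of degree at most 2 free. For each other Q-vertex q, subdivide every incident edge next to q, and join the subdivision vertices by a cycle in the order ψ_q. This makes q the centre of a wheel. Call the resulting graph Ĥ, and reject if it is not planar.

**Step 2: skeletons.** Compute the blocks of Ĥ and their SPQR-trees. For each rigid μ, fix a reference embedding and create a sign variable t_μ that selects this embedding or its mirror image.

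**Step 3: equations.** The neighbours of a wheel centre q form a cycle, so q lies in a single block B. For any other vertex w of B, every component of B − {q, w} contains a neighbour of q. The neighbours other than w are connected along the cycle, so B − {q, w} is connected. Also, q has no parallel edges.

By (S2) and (S4), q thus lies in exactly one skeleton μ, which must be a rigid. A wheel is 3-connected, so the rotation of q in the reference embedding of μ is ψ_q^ε for some ε = ±1. Add the equation t(q) = ε t_μ.

**Step 4: cones.** For each matched vertex x and each block B containing x, add one tree to K_x.

If x has at most two edges in B, the tree is a single free node, with these edges as its legs.

Otherwise, create a node x_μ for each skeleton μ of B containing x. Each real edge at x in μ becomes a leg from x to x_μ. Each twin pair at x becomes a tree edge. Thus the edges at x_μ correspond to the edges at x in μ. Then treat x_μ as follows.

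- If μ is a cycle, x_μ has degree 2. Suppress it.
- If μ is a rigid, make x_μ a Q-vertex with sign t_μ. Its reference rotation is the reverse of the rotation of x in the reference embedding of μ.
- If μ is a bond whose other pole y is matched, add a pipe between x_μ and y_μ that pairs the copies of each edge of μ.
- If μ is a bond whose other pole is unmatched, leave x_μ free.

By (S2), each K_x is a cone.

**Lemma 3.** Split(H) takes time linear in the size of H and has the following properties.

(a) Fix values of the old sign variables and rotations at the matched vertices of H. They extend to a planar rotation system of H satisfying its Q-vertices if and only if Split does not reject and they extend to a planar rotation system of the cones and values of the new signs satisfying all new constraints.

(b) A new pipe of degree k joins nodes of two cones K_x and K_y such that H contains k edge-disjoint x–y paths.

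*Proof.* The time bound follows from (S1).

(a) Suppose the data extend to H. Drawing each wheel close to its centre gives a planar rotation system of Ĥ, so Split does not reject. By (S3) we obtain embeddings of all skeletons. They determine the signs t_μ, and the new equations hold.

Give each node x_μ the reverse of the rotation of x in μ. This satisfies the new Q-vertices and pipes. By (S3) and Lemma 2(a), each block of K_x is planar with the given rotation at x. The blocks of K_x and those of Ĥ partition the half-edges at x in the same way. Hence K_x is planar by Lemma 1.

Conversely, suppose the data extend to the cones. Embed each rigid μ according to t_μ. If a bond μ has a matched pole x, give x in μ the reverse of the rotation at x_μ. When both poles are matched, the new pipe makes these two prescriptions consistent. Embed the remaining skeletons arbitrarily. This gives a planar rotation system for each block of Ĥ.

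At a matched vertex x, the rotation obtained in each block is the restriction of the given σ_x, by the uniqueness in Lemma 2(a). The blocks do not interleave in σ_x, because K_x is planar. At each unmatched vertex, concatenate the rotations from its blocks. Lemma 1 shows that the resulting rotation system of Ĥ is planar.

Delete the wheel cycles and undo the subdivisions. The equations of Step 3 ensure that the Q-vertices of H are satisfied.

(b) Take the paths from (S4). Different components of B − {x, y} lie in different components of Ĥ − {x, y}. Each wheel is connected and avoids x and y. Contracting the wheels therefore gives the required paths in H. ∎

### 3.2 Joining two cones

Suppose a pipe (u, v, φ) connects the apexes of two cones K and K′. Their **join** H is obtained by deleting u, v and the pipe, and fusing each leg of K with its partner under φ. We call the fused edges *cross edges*. Thus H consists of the forests F = K − u and F′ = K′ − v and the cross edges between them. It may be disconnected.

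**Lemma 4.** Rotations at the nodes form a planar rotation system of H if and only if they extend to planar rotation systems of K and K′ that satisfy the pipe.

*Proof.* Given the extensions, draw K and K′ on two spheres and remove small discs around u and v. The pipe condition allows us to glue the two boundary circles so that partner legs meet. This gives a planar drawing of H.

Conversely, draw each component of H with the given rotations. Put a new vertex in each face, and join it to every corner of that face that lies at a node of F. Then identify one new vertex from each component, which keeps the drawing planar. Let A be the subgraph consisting of F and the new vertices and edges.

We claim that A is connected. Every facial walk contains a cross edge, because every tree has a leg. So every new vertex has a neighbour in F. Two cross edges that are consecutive around a tree of F′ lie on a common facial walk, so their ends in F are connected in A. It follows that all nodes of F in one component of H are connected in A. The identified vertex connects the different components.

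Since F is a forest, it extends to a spanning tree T of A. Let γ be the boundary of a thin neighbourhood of T. This simple closed curve has F inside and F′ outside. It crosses each cross edge exactly once, near its end in F, and crosses no other edge of H.

Discard the new vertices and edges. Collapsing the outside of γ to a point gives a drawing of K, and collapsing the inside gives a drawing of K′. The two apexes receive opposite rotations. ∎

An **exchange** at the pipe (u, v, φ) forms the join H and then applies Split(H). By Lemmas 3 and 4, it produces an equivalent instance or correctly rejects.

### 3.3 Removing a wire

A *wire* is a cone with exactly one node, in which both the node and the apex are matched. It consists of two vertices x and y joined by d parallel edges.

**Lemma 5.** In O(d) time we can either correctly reject, or delete a wire and obtain an equivalent instance. In the latter case the multiset of pipe degrees loses one copy of d and is otherwise unchanged.

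*Proof.* The wire is planar exactly when σ_y = σ_x⁻¹.

Suppose x and y are matched to vertices x′ and y′ outside the wire. Replace the wire and both pipes by one pipe between x′ and y′, with the composed bijection. This is equivalent, since three reversals compose to one.

Otherwise x and y are matched to each other. Then φ is a permutation of the d edges, and we need a cyclic order σ with φ(σ) = σ. Such a φ is a cyclic shift of σ, so all its cycles have the same length.

Conversely, suppose all cycles of φ have the same length, and choose representatives e₁, …, e_r of the cycles. Then the cyclic order

e₁, …, e_r, φ(e₁), …, φ(e_r), φ²(e₁), …

is invariant under φ. So we delete the wire and its pipe if the cycle lengths agree, and reject otherwise. ∎

## 4. The algorithm

1. Apply Split to the whole graph.
2. While a pipe remains, remove a wire if there is one. Otherwise, perform an exchange at any pipe that connects two apexes.
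3. Accept if and only if the sign equations are solvable.

After step 1, and after each later operation, every component is a cone with a matched apex.

**Lemma 6.** If there is a pipe but no wire, then some pipe connects two apexes.

*Proof.* Take a pipe of maximum degree. Suppose one of its ends x is a node, and let d be the degree of the apex of its cone. That apex is matched, so d ≤ deg x. Lemma 2(c) then gives ℓ(x) = d and shows that there are no tree edges. Hence x is the only node, and the cone is a wire, a contradiction. ∎

Thus step 2 can always proceed. The next section shows that it terminates. When no pipe remains, no cone remains, and the instance consists only of sign equations. All operations preserve solvability, so the answer is correct.

The equations are solved by propagating values through the graph they define on the variables. This takes time linear in the number of variables and equations, which is bounded by the time spent creating them.

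## 5. Running time

In each cone that has a matched node, designate a matched node with the most legs as *heavy*. All edges of a cone other than the legs of its heavy node are *light*.

Consider an exchange at a pipe (u, v, φ) of degree d between cones K and K′. Let a and b be their heavy nodes, and let **s** be the number of a–b edges in the join H. If either heavy node does not exist, set s = 0.

### 5.1 The cost of an exchange

We use the following representation.

- Each half-edge points to its vertex, to the other half of its edge, and to its partner under the pipe, if any.
- Each vertex stores its degree, its constraint, whether it is an apex, and a doubly linked list of its half-edges.
- Each apex stores the heavy node and a list of the light edges of its cone.
- Two doubly linked lists hold the wires and the pipes that connect two apexes.

**Lemma 7.** An exchange can be performed in O(d − s + 1) time.

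*Proof.* Scan the light edges of both cones, and follow the pipe from each light leg. This finds every edge of H except the s edges between a and b. By Lemma 2(c) and ℓ(a), ℓ(b) ≥ s, it takes O(d − s + 1) time. If a heavy node is missing, then s = 0 and the bound holds because each cone has at most 2d edges.

Unlink the legs found in this way from the lists at u and v. The remaining entries represent exactly the a–b edges. If s ≤ 3, construct H and split it directly.

Otherwise, select three of the a–b edges and call the other s − 3 *hidden*. Let H₀ be H without the hidden edges. It has size O(d − s + 1). Run Split on a scratch copy of H₀.

The vertices a and b are matched, so Step 1 does not subdivide the edges between them. Adding parallel edges does not affect planarity, so Split rejects H₀ exactly when it would reject H. If it does not reject, then by (S4) the three selected edges are real edges of one bond μ with poles a and b. The decomposition for H is obtained by adding the hidden edges to μ.

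The output for H therefore differs from the output for H₀ only in containing, for each hidden edge,

> a leg from a to a_μ and a leg from b to b_μ, paired by the pipe between a_μ and b_μ.

Before the exchange, the same hidden edge is stored as

> a leg from a to u and a leg from b to v, paired by the pipe between u and v.

We **reuse the vertex record of u as a_μ and that of v as b_μ**. Every pointer belonging to a hidden edge is then already correct. We install the rest of the output explicitly, in time linear in the size of H₀. The matched vertices of H keep their half-edge records, so their old pipes need no changes.

It remains to update the lists. We can count the legs at every new node from the explicit output, adding s − 3 at a_μ and at b_μ. This determines the heavy nodes.

If a_μ is heavy in K_a, its hidden legs are not light and need not be visited. Otherwise, another node of K_a has at least s legs, all of them explicit. Then s is at most the size of the explicit output, and we can afford to put the hidden legs into the light list. The same applies to K_b.

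Finally, the lists of wires and of apex–apex pipes need O(1) updates per matched vertex of H. ∎

### 5.2 The progress of an exchange

**Lemma 8.** Let d₁, …, d_r be the degrees of the pipes created by an exchange in the algorithm. Let d′ be their maximum, with d′ = 2 if r = 0. Then

$$\sum_{i=1}^r(d_i-2)\le d-2,\qquad d'<d,\qquad d-s\le4(d-d').$$

*Proof.* Each new pipe has two ends, both nodes of new cones. Apply Lemma 2(b) first to the new cones and then to K and K′:

$$2\sum_i(d_i-2)\ \le\sum_{x\text{ matched in }H}(\deg x-2)\ \le\ 2(d-2).$$

If r = 0, the other two claims follow from d ≥ 3. Otherwise, take a new pipe of degree d′. It comes from a bond whose poles x and y are matched vertices of H.

*Case 1: x and y belong to the same old cone.* By Lemma 3(b), H contains d′ edge-disjoint x–y paths. At most one stays in the forest of that cone. Each of the others uses at least two of the d cross edges. Thus 2(d′ − 1) ≤ d. Since d′ ≥ 3, we have d ≥ 4, and so

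d − d′ ≥ d/2 − 1 ≥ d/4.

This gives both claims.

*Case 2: x is a node of K and y is a node of K′.* Both heavy nodes exist. By Lemma 2(c) and the choice of a,

d′ ≤ deg x ≤ (d + ℓ(x))/2 ≤ (d + ℓ(a))/2.

Hence d − ℓ(a) ≤ 2(d − d′), and likewise d − ℓ(b) ≤ 2(d − d′). Every cross edge that is not an a–b edge misses a or misses b. Therefore

d − s ≤ (d − ℓ(a)) + (d − ℓ(b)) ≤ 4(d − d′).

Finally, K is not a wire, so ℓ(a) < d and hence d′ < d. ∎

### 5.3 Summing the costs

For k ≥ 3 define

$$f(k)=(k-2)\bigl(1+\ln(k-2)\bigr),\qquad \Phi=\sum_\rho f(\deg\rho),$$

where the sum is over the current pipes.

*Initial split.* This takes O(m) time. By Lemma 2(b), the values f(deg z) over the matched nodes z of K_x sum to at most f(deg x). Every pipe has two ends, so the new pipes have total potential at most that of the input pipes. Thus the initial split at most doubles Φ.

*Wire removal.* This costs O(d) and lowers Φ by f(d) ≥ d/3.

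*Exchange.* If r = 0, the potential drops by f(d) ≥ d − 2 = d − d′. If r > 0, Lemma 8 gives Σ f(d_i) ≤ (d − 2)(1 + ln(d′ − 2)). Using ln z ≥ 1 − 1/z, the drop is at least

$$(d-2)\ln\frac{d-2}{d'-2}\ \ge\ d-d'.$$

Lemma 8 also gives d − s + 1 ≤ 5(d − d′). By Lemma 7, the cost of the exchange is therefore at most a constant times the drop in Φ.

Every operation that does not reject lowers Φ by at least 1, so the loop terminates. There is at most one rejecting operation. It costs O(m), because the maximum pipe degree never increases. The total time is

$$O\Big(m+\sum_\rho\deg\rho\cdot\log\deg\rho\Big),$$

with the sum over the input pipes. This proves the decision part of the Theorem.

## 6. Constructing a solution

During the algorithm, keep a log of all changes and retain the scratch decompositions. After acceptance, fix a solution of the sign equations. Undo the operations in reverse order while maintaining a solution of the current instance. Store each rotation as a circular doubly linked list on the half-edge records.

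The proofs of Lemmas 3–5 are constructive and take linear time. This handles the initial split, wire removals, and exchanges without hidden edges.

It remains to undo an exchange with hidden edges in O(h) time, where h is the size of H₀.

**Undoing the split.** The matched vertices of H keep their current rotations. Each other vertex receives its rotation as in the proof of Lemma 3(a). This uses only the skeletons that contain that vertex. The bond μ contains only a and b, so its order need not be read. In O(h) time we thus have a planar rotation system of H.

**Undoing the join.** We must find the rotations at u and v. Call a facial walk of H *idle* if it contains only hidden edges.

The a–b edges divide the sphere into regions, each bounded by two of them. So every facial walk contains at most two hidden edges, and an idle walk is a digon. The non-idle walks therefore have total length O(h). We trace them starting from the edges of H₀.

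In the proof of Lemma 4, the new vertex of an idle face is a leaf of A attached to a. Omit these leaves, and use non-idle faces when identifying new vertices of different components. The remaining graph A is connected and has size O(h). We can therefore compute its spanning tree T in O(h) time.

The rotations at u and v are given by the order in which γ meets the cross edges. Cut γ at these crossings. Each resulting piece is of one of two kinds.

- *It runs along edges of T and through corners of non-idle faces.* All such pieces can be traced in O(h) total time. We set the corresponding successor and predecessor pointers at u and v.
- *It runs through an idle digon between two hidden edges.* The corresponding legs bound a digon in K. They are consecutive at a, so they also bound a digon in the current drawing of K_a, since a_μ is not a cutvertex of K_a. Their adjacency at a_μ is thus exactly the adjacency required at u, and it is stored on the same records. The same holds for b_μ and v. No pointer needs to change.

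Undoing an operation therefore costs no more, asymptotically, than performing it. This completes the proof of the Theorem. ∎

## 7. Consequences

**Clustered planarity.** Let the graph and its cluster tree have total size n, and let d be the total number of crossings between edges and cluster boundaries. The reduction of [2] produces an equivalent Synchronized Planarity instance in O(n + d) time; see also [6, Section 6]. It has one pipe per cluster boundary, whose degree is the number of edges crossing that boundary.

The Theorem gives time O(n + d log Δ), where Δ is the largest such number. For flat clusterings, and more generally for cluster trees of bounded depth, d = O(n) and the time is O(n log n). For arbitrary depth, d = O(n²), so the worst-case bound improves from O(n³) to O(n² log n).

**Other constrained planarity problems.** Bläsius, Fink and Rutter [2] give linear-time reductions to Synchronized Planarity from Atomic Embeddability, partially PQ-constrained planarity, and Connected SEFE. The last problem asks for a simultaneous embedding of two graphs whose common subgraph is connected. Applying the Theorem gives the corresponding rows of the table, with Δ the maximum pipe degree of the resulting instance, as in [6].

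**Two-dimensional complexes.** Given a simplicial 2-complex with n simplices, take the disjoint union of its vertex links and discard isolated vertices. For each edge of the complex that lies in a triangle, add a pipe between its two occurrences in the links. The pipe pairs half-edges that come from the same triangle. Here Δ is the largest number of triangles containing one edge.

The solutions of this instance are exactly the planar rotation systems of the complex. By Neuwirth's theorem (see [7]), one exists if and only if the complex is thickenable, meaning that it embeds in some orientable 3-manifold. A simply connected complex has one if and only if it embeds in S³ [4, Part II, Theorem 1.1]. Both properties can therefore be tested in O(n log Δ) time.

The bound of the Theorem is optimal up to the factor log Δ. Whether Synchronized Planarity can be solved in linear time is left open.
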